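\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Sharp additive basis theorems and list flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
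The strong form of the additive basis conjecture predicts that any $p$
linear bases of $\bZ_p^n$ form an additive basis. We prove two results
with this optimal constant. The first extends the covering form of the
Cauchy--Davenport theorem to vectors of $\bZ_p^n$ and arbitrary sets of
coefficients, provided that $n\le p$ and the linear dependencies of the
vectors lift modulo $p^2$. It applies to vectors with at most two
non-zero entries, and to any $m$ vectors once $p$ is large in terms of
$m$. The second extends Kneser's inequality in compact connected abelian
groups to all integer linear maps. It is sharp, and it proves the
continuous analogue of the conjecture in every dimension. Both theorems
yield flows in graphs with values in prescribed lists. The conjecture for
arbitrary bases of $\bZ_p^n$ is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

We write $\bZ_k$ for $\bZ/k\bZ$, and $p$ always denotes a prime number.
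Unions of bases are taken with repetitions. A multiset of vectors of
$\bZ_p^n$ is an \emph{additive basis} if its subset sums exhaust
$\bZ_p^n$. In dimension one, such bases are provided by the covering form
of the Cauchy--Davenport theorem.

\begin{thm}[\cite{Dav35}]\label{thm:CD}
If $A_1,\ldots,A_m$ are non-empty subsets of $\bZ_p$ such that
$\sum_e(|A_e|-1)\ge p-1$, then $A_1+\cdots+A_m=\bZ_p$.
\end{thm}

Motivated by nowhere-zero flows, Jaeger, Linial, Payan and
Tarsi~\cite{JLPT92} conjectured that in higher dimension a number of
linear bases depending only on $p$ is enough. Alon, Linial and
Meshulam~\cite{ALM91} suggested the following sharp form.

\begin{conj}[\cite{ALM91}]\label{conj:strong}
The union of any $p$ linear bases of $\bZ_p^n$ is an additive basis.
\end{conj}

One cannot do with fewer bases when $p\ge3$ and $n\ge2$. Indeed, $(0,-1)$
is not a subset sum of $p-2$ copies of the standard basis of $\bZ_p^2$
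together with $(1,1)$ and $(1,-1)$, and this example can be padded with
unit vectors.

It is shown in~\cite{ALM91} that $O(p\log n)$ bases suffice. Nagy, Pach
and Tomon~\cite{NPT21} proved a weakening of the conjecture
of~\cite{JLPT92}, and Yu~\cite{Yu25} showed that four bases suffice for
$p=3$. Esperet, de Joannis de Verclos, Le and Thomass\'e~\cite{EJLT18}
proved that about $12p^3$ bases suffice if no vector has more than two
non-zero entries. The optimal constant is known in dimension two by a
theorem of Peng~\cite{Pen87} (see also~\cite{Mat13}), and for incidence
vectors of graphs by recent work of Jafari~\cite{Jaf26}.

We study the optimal constant in a more general setting, in which each
vector has its own set of allowed coefficients. For vectors
$v_1,\ldots,v_m$ and sets $A_1,\ldots,A_m$, let
\[
\sum_e A_ev_e=\{a_1v_1+\cdots+a_mv_m : a_e\in A_e\}.
\]
Subset sums correspond to $A_e=\{0,1\}$. Herdade, Kim and
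Kopparty~\cite{HKK18} estimated the size of such sets when $m=n+1$. For
the set to be the whole space, the vectors outside any subspace $W$ must
cover the quotient by $W$. Our theorems say that it is enough to have, for
every $W$, as much freedom per dimension of the quotient as the group of
coefficients has elements (or measure).

Call a family of vectors of $\bZ_p^n$ \emph{liftable} if its members can
be lifted to $\bZ_{p^2}^n$ in such a way that any $n$ of them with
determinant $0$ modulo $p$ have determinant $0$ modulo $p^2$.

\begin{thm}\label{thm:finite}
Let $1\le n\le p$, let $v_1,\ldots,v_m$ be a liftable family of vectors
of $\bZ_p^n$, and let $A_1,\ldots,A_m$ be non-empty subsets of $\bZ_p$.
Assume that
\begin{equation}\label{eq:finite}
\sum_{e\,:\,v_e\notin W}(|A_e|-1)\ge p\codim W-1
\end{equation}
for every subspace $W$ of $\bZ_p^n$. Then $\sum_eA_ev_e=\bZ_p^n$.
\end{thm}

For $n\le2$ every family is liftable. The case $n=1$ is
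Theorem~\ref{thm:CD}, so the term $-1$ is best possible, and the case
$n=2$ extends Peng's theorem to arbitrary sets of coefficients.
Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}, where we
establish the permanent conjecture of~\cite{ALM91} under the same two
hypotheses. Here are two situations in which liftability is automatic.

\begin{cor}\label{cor:support}
Let $p\ge3$ and $n\le p$. The union of any $p$ linear bases of $\bZ_p^n$
whose vectors have at most two non-zero entries is an additive basis.
\end{cor}

\begin{proof}
Every basis has at least $\codim W$ vectors outside $W$, so
\eqref{eq:finite} holds with $A_e=\{0,1\}$. It remains to lift the
vectors. Replace each entry $a$ by $a^p \bmod p^2$. This map is
multiplicative and commutes with negation.

View the columns of a square submatrix as edges and half-edges on its
rows. Either the determinant vanishes because of the pattern of zeros, or
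each component is a tree with one half-edge or contains exactly one cycle.
In the latter case the determinant is, up to sign, a product of non-zero
entries and of one binomial $\pi\pm\pi'$ for each cycle, where $\pi$ and
$\pi'$ are products of entries. If it vanishes modulo $p$, then so does
one of the binomials, and the lift of this binomial vanishes modulo $p^2$.
\end{proof}

By the example above, the number $p$ in Corollary~\ref{cor:support} is
optimal for $2\le n\le p$.

\begin{cor}\label{cor:large}
For every $m$ there is $p_0$ such that, for all $p\ge p_0$ and all $n$,
condition \eqref{eq:finite} implies $\sum_eA_ev_e=\bZ_p^n$ for any $m$
vectors of $\bZ_p^n$ and any non-empty sets $A_e\subseteq\bZ_p$.
\end{cor}

\begin{proof}
By \eqref{eq:finite} the vectors span $\bZ_p^n$, so $n\le m$. For each
$n\le m$ and each family of $n$-subsets of $\{1,\ldots,m\}$, consider the
scheme over $\bZ$ of $n\times m$ matrices whose maximal minors vanish
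exactly on this family. By generic smoothness and Noetherian induction,
there is an integer $N$ such that, over $\bZ[1/N]$, each of these finitely
many schemes is a finite union of smooth locally closed subschemes. If
$p\nmid N$, then a $\bZ_p$-point lies in one of these smooth pieces, and
therefore lifts to $\bZ_{p^2}$. Theorem~\ref{thm:finite} thus applies as
soon as $p>\max(N,m)$.
\end{proof}

The hypotheses of Theorem~\ref{thm:finite} (that $n\le p$ and that the
family is liftable) come from our use of a theorem of Deligne and Illusie.
We have not been able to remove either of them, so we do not prove
Conjecture~\ref{conj:strong} in general. In the continuous version of the
problem there are no such restrictions, and we also get the optimal bound
below the covering threshold.

Let $\Gamma$ be a compact connected abelian group, and let $\mu$ denote
the Haar probability measure on $\Gamma$ and on its powers. For
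$a\in\Gamma$ and $v\in\bZ^n$, we write $av$ for the element of $\Gamma^n$
whose coordinates are the corresponding multiples of $a$.

\begin{thm}\label{thm:kneser}
Let $v_1,\ldots,v_m\in\bZ^n$, let $A_1,\ldots,A_m$ be non-empty compact
subsets of $\Gamma$, and let $0<t\le1$. Assume that
\begin{equation}\label{eq:kneser}
\sum_{e\,:\,v_e\notin W}\mu(A_e)\ge t\codim W
\end{equation}
for every subspace $W$ of $\bQ^n$. Then
$\mu\bigl(\sum_eA_ev_e\bigr)\ge t^n$. In particular, if $t=1$, then
$\sum_eA_ev_e=\Gamma^n$.
\end{thm}

The case $n=1$ is Kneser's inequality
$\mu(A+B)\ge\min\{1,\mu(A)+\mu(B)\}$~\cite{Kne56}. Equality holds for unit
vectors and arcs of length $t$ in $\bR/\bZ$. For $t=1$ we obtain the
continuous analogue of Conjecture~\ref{conj:strong}: given any $k$ bases
of $\bQ^n$ made of integer vectors, every point of $\Gamma^n$ is a
combination of these vectors with coefficients taken from arbitrary
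prescribed compact sets of measure $1/k$. Theorem~\ref{thm:kneser} can be
seen as a counterpart, for compact groups, of Barthe's reverse
Brascamp--Lieb inequality~\cite{Bar98}. Its proof, given in
Section~\ref{sec:kneser}, is elementary and independent of that of
Theorem~\ref{thm:finite}.

We first describe what the two theorems say about flows.

\section{List flows in graphs}

Let $\vec G=(V,E)$ be a loopless digraph, possibly with parallel arcs, and
let $\Gamma$ be an abelian group. For $f:E\to\Gamma$ and $u\in V$, let
$\partial f(u)$ be the sum of $f$ over the arcs with tail $u$ minus its
sum over the arcs with head $u$. A \emph{boundary} is a map $V\to\Gamma$
whose values add up to zero. Given lists $L(e)\subseteq\Gamma$, we say
that $\vec G$ is \emph{$L$-connected} if every boundary equals
$\partial f$ for some $f$ with $f(e)\in L(e)$ for all $e$. For a partition
$\cP$ of $V$, let $E(\cP)$ be the set of arcs joining different parts.

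Associate with each arc its signed incidence vector, with the coordinate
of one fixed vertex omitted. Then $n=|V|-1$, and $\vec G$ is $L$-connected
exactly when $\sum_eL(e)v_e=\Gamma^n$. Conditions \eqref{eq:finite} and
\eqref{eq:kneser} need only be checked for subspaces spanned by some of
the $v_e$. Such a subspace $W$ corresponds to a partition $\cP$ of $V$
with $\codim W=|\cP|-1$, and the vectors outside $W$ are those of
$E(\cP)$.

In~\cite{EJLT18} it is proved that, for $p\ge3$ and lists of size two in
$\bZ_p$, edge-connectivity $(6p-8)(p-1)$ guarantees $L$-connectivity.
Incidence vectors are liftable, since their determinants are $0$ or
$\pm1$. Theorem~\ref{thm:finite} therefore gives the following.

\begin{thm}\label{thm:flowp}
Let $\vec G$ have at most $p+1$ vertices, and let $L(e)\subseteq\bZ_p$ be
non-empty lists. If
\[
\sum_{e\in E(\cP)}(|L(e)|-1)\ge p(|\cP|-1)-1
\]
for every partition $\cP$ of $V$, then $\vec G$ is $L$-connected. In
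particular, this holds if all lists have size two and the underlying graph
is $(2p-2)$-edge-connected.
\end{thm}

For the last assertion, note that if $2\le|\cP|\le p+1$, then
$|E(\cP)|\ge(p-1)|\cP|\ge p(|\cP|-1)-1$. In the same way,
Theorem~\ref{thm:kneser} gives a statement for graphs of any size.

\begin{thm}\label{thm:flowc}
Let $\Gamma$ be a compact connected abelian group, and let
$L(e)\subseteq\Gamma$ be non-empty compact lists. If
$\sum_{e\in E(\cP)}\mu(L(e))\ge|\cP|-1$ for every partition $\cP$ of $V$,
then $\vec G$ is $L$-connected.
\end{thm}

Jafari~\cite{Jaf26} treated lists that are intervals of $\bZ_k$, under a
fractional tree-packing hypothesis. Theorem~\ref{thm:flowc} extends this
to lists of any shape.

\begin{cor}\label{cor:flowk}
Let $k\ge2$ be an integer, let $L(e)\subseteq\bZ_k$ be non-empty lists,
and let $w(e)$ be the number of $a\in L(e)$ such that $a+1\in L(e)$. If
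$\sum_{e\in E(\cP)}w(e)\ge k(|\cP|-1)$ for every partition $\cP$ of $V$,
then $\vec G$ is $L$-connected.
\end{cor}

\begin{proof}
In $\Gamma=\bR/k\bZ$, add to $L(e)$ every arc $[a,a+1]$ whose two ends are
in $L(e)$. The new list has measure $w(e)/k$. Given a boundary with values
in $\bZ_k$, Theorem~\ref{thm:flowc} provides $f:E\to\bR$ that realizes it
modulo $k$ and respects the new lists. Since $\partial f$ is integral, the
integrality theorem for flows gives $f':E\to\bZ$ with
$\partial f'=\partial f$ and $\lfloor f\rfloor\le f'\le\lceil f\rceil$.
Then $f'(e)\bmod k$ lies in $L(e)$ for every $e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

Associate with each $v\in\bZ_p^n$ the linear form $\ell_v$ in
$y_1,\ldots,y_n$ whose coefficients are the entries of $v$. For a multiset
$X$, let $\ell_X=\prod_{v\in X}\ell_v$. Call a homogeneous polynomial of
degree $n(p-1)$ \emph{full} if its coefficient of $(y_1\cdots y_n)^{p-1}$
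is non-zero. Equivalently, it lies outside the ideal generated by the
$p$-th powers of linear forms, so this notion does not depend on the
choice of coordinates.

\begin{thm}\label{thm:perm}
Let $n\le p$, let $B_1,\ldots,B_p$ be linear bases of $\bZ_p^n$ whose
union $\cB$ is liftable, and let $v_0\in\cB$. Then there is a linear basis
$B\subseteq\cB$ containing $v_0$ such that $\ell_{\cB\setminus B}$ is
full.
\end{thm}

Alon, Linial and Meshulam~\cite{ALM91} conjectured, in the language of
permanents, that a full product exists for arbitrary bases. We first
explain why Theorem~\ref{thm:perm} is enough.

\medskip

\noindent\emph{Proof of Theorem~\ref{thm:finite}, assuming
Theorem~\ref{thm:perm}.}
Let $X$ consist of $|A_e|-1$ copies of each $v_e$, and put
$f(W)=|X\setminus W|-p\codim W$. Then $f\ge-1$, $f(\bZ_p^n)=0$, and
\[
f(W+W')+f(W\cap W')\le f(W)+f(W').
\]
Hence the subspaces with $f=-1$ are closed under sums. If there are any,
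the largest one is a proper subspace, and at least $p-1$ members of $X$
lie outside it. We can therefore choose a non-zero $v_0\in X$ that lies in
no subspace with $f=-1$.

After adding one more copy of $v_0$ to $X$, there are at least
$p\codim W$ vectors outside every subspace $W$. By Edmonds' base packing
theorem~\cite{Edm70}, the new multiset contains $p$ disjoint bases. Apply
Theorem~\ref{thm:perm} to their union $\cB$, prescribing $v_0$ if it
belongs to $\cB$. Then $\cB\setminus B\subseteq X$. So there are integers
$0\le\alpha_e\le|A_e|-1$, with sum $n(p-1)$, such that
$\prod_e\ell_{v_e}^{\alpha_e}$ is full.

Let $M$ be the matrix with columns $v_1,\ldots,v_m$. Writing $[\,\cdot\,]$
for the extraction of a coefficient, we have
\[
\prod_e\alpha_e!\cdot[x^\alpha]\prod_{i=1}^n(Mx)_i^{p-1}
=(p-1)!^{\,n}\cdot\bigl[(y_1\cdots y_n)^{p-1}\bigr]
\prod_e\ell_{v_e}^{\alpha_e}.
\]
Indeed, both sides equal the permanent of the matrix obtained from $M$ by
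repeating each row $p-1$ times and column $e$ exactly $\alpha_e$ times.
Thus, for every $b\in\bZ_p^n$, the polynomial
\[
\prod_{i=1}^n\bigl(1-((Mx)_i-b_i)^{p-1}\bigr)
\]
has degree $n(p-1)$ and a non-zero coefficient at $x^\alpha$. By the
Combinatorial Nullstellensatz~\cite{Alo99}, it is non-zero at some
$x\in A_1\times\cdots\times A_m$. This means that $Mx=b$.\hfill$\Box$

\medskip

To prove Theorem~\ref{thm:perm}, we interpret the coefficients of the
products $\ell_{\cB\setminus B}$ as de Rham cohomology classes on the
complement of a hyperplane arrangement. We show that these classes span
the top cohomology of a certain complex, and that this cohomology contains
a class which is non-zero on the complement. The first step adapts to
characteristic $p$ an argument of Esnault, Schechtman and
Viehweg~\cite{ESV92}. The second uses the theorem of Deligne and Illusie
in the manner of Hara~\cite{Har98} and of Mehta and
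Srinivas~\cite{MS97}.

Let $\cA$ be a set of pairwise non-proportional non-zero vectors spanning
$\bZ_p^n$. Put $d=n-1$, and let $U\subseteq\bP^d$ be the affine variety
over $\bZ_p$ on which no $\ell_v$ with $v\in\cA$ vanishes. A \emph{flat}
is a non-zero subspace spanned by vectors of $\cA$. A \emph{building set}
is a set $\cG$ of flats, containing $\bZ_p^n$ and all the lines
$\langle v\rangle$ with $v\in\cA$, such that every flat is the direct sum
of the maximal members of $\cG$ that it contains.

The \emph{wonderful model} $Y_\cG$ is obtained from $\bP^d$ by blowing up,
in order of increasing dimension, the strict transforms of the linear
spaces $\{\ell_v=0\text{ for all }v\in W\}$, where $W$ ranges over the
proper flats in $\cG$. We use the following facts from De Concini and
Procesi~\cite[Sections 1--4]{DCP95} (see also~\cite{Li09}).

\begin{enumerate}[(W1)]
\item $Y_\cG$ is smooth and projective. The boundary $D=Y_\cG\setminus U$
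is a simple normal crossing divisor, with one component $D_W$ for each
proper flat $W\in\cG$.
\item If $\cG\subseteq\cG'$, then $Y_{\cG'}$ is obtained from $Y_\cG$ by
successive blow-ups of intersections of boundary components.
\item For $v\in\cA$, the divisor $D_{\langle v\rangle}$, with the boundary
cut out by the other components, is a wonderful model for the image of
$\cA\setminus\{v\}$ in $\bZ_p^n/\langle v\rangle$.
\item If $\cG$ consists of all flats, then $Y_\cG$ is covered by the
following charts. Take an ordered basis $b_1,\ldots,b_n$ in $\cA$, and let
$W_j=\langle b_1,\ldots,b_j\rangle$ and $t_j=\ell_{b_j}/\ell_{b_{j+1}}$.
For $v\in\cA\cap(W_j\setminus W_{j-1})$ we have
$\ell_v=\ell_{b_j}P_v(t_1,\ldots,t_{j-1})$, where $P_v$ is a polynomial
with $P_v(0)\ne0$. The chart is the open subset of affine $d$-space where
no $P_v$ vanishes. It is the complement of the components of $D$ other
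than $D_{W_1},\ldots,D_{W_d}$, and $D_{W_j}$ has equation $t_j=0$.
\end{enumerate}

As usual, $\Omega^i(\log D)$ is the sheaf of $i$-forms with logarithmic
poles along $D$. For a basis $B=\{b_1,\ldots,b_n\}$ in $\cA$, let
\[
\omega_B=\dlog(\ell_{b_2}/\ell_{b_1})\wedge\cdots\wedge
\dlog(\ell_{b_n}/\ell_{b_1}).
\]
This is a global section of $\Omega^d(\log D)$. For two bases $B$ and
$B'$, the ratio $\omega_B/\omega_{B'}$ is a non-zero constant times
$\ell_{B'}/\ell_B$.

\begin{lem}\label{lem:acyclic}
On every wonderful model, $H^j(\Omega^i(\log D))=0$ for all $i$ and all
$j>0$, and $H^0(\Omega^d(\log D))$ is spanned by the forms $\omega_B$.
\end{lem}

\begin{proof}
Under the blow-up $\pi$ of an intersection of boundary components, the
sheaf of logarithmic $i$-forms pulls back to the sheaf of logarithmic
$i$-forms, and $R\pi_*\cO=\cO$. By (W2), the statement is therefore
independent of the building set. We use induction on $|\cA|$. If $\cA$ is
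a basis, we can take the model $\bP^d$ with its coordinate hyperplanes.
All the sheaves $\Omega^i(\log D)$ are then trivial, and
$\Omega^d(\log D)$ is generated by $\omega_\cA$.

Otherwise choose $v\in\cA$ such that $\cA'=\cA\setminus\{v\}$ still spans.
Let $\cG'$ be the set of all flats of $\cA'$. A flat of $\cA$ that is not
in $\cG'$ is either $\langle v\rangle$ or $W\oplus\langle v\rangle$ with
$W\in\cG'$. Hence $\cG=\cG'\cup\{\langle v\rangle\}$ is a building set for
$\cA$. Blowing up a divisor changes nothing, so $Y_\cG=Y_{\cG'}$, and the
two boundaries are related by $D=D'+H$ with $H=D_{\langle v\rangle}$.
Consider the residue sequence
\[
0\longrightarrow\Omega^i(\log D')\longrightarrow\Omega^i(\log D)
\longrightarrow\Omega_H^{i-1}(\log D'|_H)\longrightarrow0 .
\]
By (W3) and induction, the outer terms have no higher cohomology, so
neither has the middle one. For $i=d$, the global sections on the left are
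spanned by the $\omega_B$ with $v\notin B$. Those on the right are spanned
by the residues of the $\omega_B$ with $v\in B$. This proves the second
assertion.
\end{proof}

\begin{lem}\label{lem:lift}
If $\cA$ is liftable and $\cG$ consists of all flats, then $Y_\cG$ lifts
to a smooth scheme over $\bZ_{p^2}$, on which $D$ lifts to a relative
simple normal crossing divisor.
\end{lem}

\begin{proof}
Let $\tilde v$ denote the lift of $v$. In the notation of (W4), if
$v\in\cA\cap W_j$, then Cramer's rule and the definition of liftability
show that $\tilde v$ is a combination of $\tilde b_1,\ldots,\tilde b_j$.
The formulas of (W4) therefore define charts over $\bZ_{p^2}$. In each of
them, a ratio $\ell_{\tilde v}/\ell_{\tilde v'}$ is a unit times the same
Laurent monomial in the $t_j$ as before reduction modulo $p$. The
coordinates of the other charts are such ratios, so the transition maps
lift, and they preserve the local equations of the boundary components up
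to units. They satisfy the cocycle condition because they do so where all
the $\ell_{\tilde v}$ are invertible.
\end{proof}

We can now state the external result on which the proof rests.

\begin{thm}[{\cite[\S4.2]{DI87}}, see also {\cite[\S10]{EV92}}]
\label{thm:DI}
Let $Y$ be a smooth variety over $\bZ_p$ of dimension less than $p$, let
$D$ be a simple normal crossing divisor on $Y$, and let $F$ be the
Frobenius morphism. If $(Y,D)$ lifts to $\bZ_{p^2}$, then
\[
F_*\Omega^\bullet(\log D)\simeq\bigoplus_i\Omega^i(\log D)[-i]
\]
in the derived category of $\cO_Y$-modules.
\end{thm}

\noindent\emph{Proof of Theorem~\ref{thm:perm}.}
The case $n=1$ is clear, so let $n\ge2$. We may assume that $B_1$ is the
standard basis. Let $\cA$ contain one vector of $\cB$ in each direction
that occurs, and let $Y$ be the wonderful model defined by all flats.
Consider the rational function
\[
\varphi=\frac{\ell_\cB}{(y_1\cdots y_n)^p},
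\]
which is invertible on $U$, and put $\eta=\omega_{B_1}$.

Let $W$ be a proper flat. By (W4), the order of $\varphi$ along $D_W$ is
\[
w_W=|\cB\cap W|-p\,|B_1\cap W|,
\]
where $|\cB\cap W|$ is counted with multiplicities. In a chart of (W4)
that meets $D_W$, the sheaf $\Omega^d(\log D)$ is generated by
$\omega_{B'}$, where $B'=\{b_1,\ldots,b_n\}$ has $\dim W$ vectors in $W$.
So, as a section of this sheaf, $\eta$ vanishes along $D_W$ to order
\[
c_W=\dim W-|B_1\cap W|.
\]
Since $\cB$ is a union of $p$ bases, we have $|\cB\cap W|\le p\dim W$,
that is,
\begin{equation}\label{eq:key}
w_W\le p\,c_W .
\end{equation}

Let $\cL=\cO_Y(-\sum_Wc_WD_W)$, and consider the two complexes of rational
forms
\[
K=\Omega^\bullet(\log D)\Bigl(-\sum_Wp\,c_WD_W\Bigr)
\qquad\text{and}\qquad
K'=\varphi\cdot\Omega^\bullet(\log D).
\]
Both are stable under the exterior derivative, and both restrict to the de
Rham complex of $U$. By \eqref{eq:key}, we have $K\subseteq K'$.

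The projection formula gives $F_*K=F_*\Omega^\bullet(\log D)\otimes\cL$.
As $d<p$, Lemma~\ref{lem:lift} and Theorem~\ref{thm:DI} show that $F_*K$
is isomorphic to the direct sum of its shifted cohomology sheaves, the top
one being $\Omega^d(\log D)\otimes\cL$. Hence the natural map
\[
\bH^d(Y,K)\longrightarrow H^0\bigl(Y,\Omega^d(\log D)\otimes\cL\bigr)
\]
is surjective. The target contains $\eta$, which is non-zero on $U$. It
follows that some class in $\bH^d(Y,K)$ has a non-zero restriction to $U$.

The restriction to $U$ factors through $\bH^d(Y,K')$. The terms of $K'$
are isomorphic to the sheaves $\Omega^i(\log D)$. By
Lemma~\ref{lem:acyclic}, the space $\bH^d(Y,K')$ is thus spanned by the
classes of the forms $\varphi\,\omega_B$. Consequently, there is a basis
$B\subseteq\cB$ such that $\varphi\,\omega_B$ is not exact on $U$.

This form is a constant multiple of
\[
\frac{\ell_{\cB\setminus B}}{(y_1\cdots y_n)^{p-1}}\,\eta .
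\]
If $y^a$ is a Laurent monomial of degree zero, then $y^a\eta$ is exact
unless all the $a_i$ are divisible by $p$. In the expression above we have
$a_i\ge-(p-1)$ and $\sum_ia_i=0$, so the only possible exception is $a=0$.
Hence $\ell_{\cB\setminus B}$ is full.

It remains to arrange that $v_0\in B$. If $v_0\notin B$, write
$v_0=\sum_{b\in B}\lambda_bb$. Then
\[
\ell_{\cB\setminus B}=\sum_{b\,:\,\lambda_b\ne0}\lambda_b\,
\ell_{\cB\setminus(B-b+v_0)}.
\]
Each set $B-b+v_0$ in this sum is a basis, and at least one of the
products on the right is full.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:kneser}}\label{sec:kneser}

Let $M$ be the matrix with columns $v_1,\ldots,v_m$. By \eqref{eq:kneser}
it has rank $n$. Let $P\subseteq\bR^m$ be the convex hull of the indicator
vectors of the sets $B$ of $n$ linearly independent columns. By Edmonds'
description of matroid polytopes~\cite{Edm70}, condition \eqref{eq:kneser}
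says that
\begin{equation}\label{eq:dominate}
\text{there is $x\in P$ such that $\mu(A_e)\ge t\,x_e$ for every $e$.}
\end{equation}

We will minimize an energy and examine its second derivative, much as in
Bang's solution of the plank problem~\cite{Ban51}. The volume estimate
follows the Alexandrov--Bakelman--Pucci argument
(see~\cite[Chapter~3]{CC95}). The weights in the energy come from the
following standard scaling lemma (see~\cite{Bar98}).

\begin{lem}\label{lem:scale}
For every $x\in P$ and $\varepsilon>0$ there are $c_1,\ldots,c_m>0$ such
that the matrix $Q=\sum_ec_ev_ev_e^T$ satisfies
$|c_ev_e^TQ^{-1}v_e-x_e|<\varepsilon$ for every $e$.
\end{lem}

\begin{proof}
Write $c_e=\exp(s_e)$, and let $g(s)=\log\det Q-\sum_ex_es_e$. By the
Cauchy--Binet formula, $\det Q=\sum_B\det(M_B)^2\exp(\sum_{e\in B}s_e)$.
The determinants are non-zero integers and $x\in P$, so $g\ge0$. A smooth
function on $\bR^m$ that is bounded below has points where its gradient is
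arbitrarily small. Finally,
$\partial g/\partial s_e=c_ev_e^TQ^{-1}v_e-x_e$.
\end{proof}

The main case is that of the circle $\bT=\bR/\bZ$.

\begin{lem}\label{lem:circle}
Let $0<t<1$ and $x\in P$, and let $U_1,\ldots,U_m$ be open subsets of
$\bT$ with $\mu(U_e)>t\,x_e$ for every $e$. Then
$\mu(\sum_eU_ev_e)\ge t^n$.
\end{lem}

\begin{proof}
The inequalities are strict, so by Lemma~\ref{lem:scale} we may assume
that $x_e=c_e\|v_e\|^2$. Here $\|\cdot\|$ is the norm of the inner product
$\langle a,b\rangle=a^TQ^{-1}b$ on $\bR^n$. For $h\in\bR^n$, define
$u(h)\in\bR^m$ by $u_e(h)=c_e\langle v_e,h\rangle$. Then
\begin{equation}\label{eq:u}
Mu(h)=h\qquad\text{and}\qquad\sum_eu_e(h)^2/c_e=\|h\|^2 .
\end{equation}

Choose $\alpha_e$ with $tx_e<\alpha_e<\mu(U_e)$, and a continuous function
$\chi_e:\bT\to[0,1]$ of mean $\alpha_e$ that vanishes outside $U_e$. There
is a $1$-periodic function $\psi_e$ of class $C^2$ such that
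\[
\psi_e''=\frac{\chi_e-\alpha_e}{(1-\alpha_e)c_e},
\]
because the right-hand side has mean zero. It satisfies
\begin{equation}\label{eq:psi}
\psi_e''\le\frac1{c_e}\ \text{ everywhere},\qquad
\psi_e''=\frac1{c_e}-\frac1{(1-\alpha_e)c_e}\ \text{ outside }U_e .
\end{equation}
Put $\lambda=t/(1-t)$. For $b\in\bR^n$ and $\theta\in\bR^m$, let
\[
E_b(\theta)=\sum_e\psi_e(\theta_e)+\frac\lambda2\|M\theta-b\|^2 .
\]
This function is invariant under the lattice $\bZ^m\cap\ker M$, which
spans $\ker M$, and it tends to infinity with $\|M\theta\|$. So it attains
its minimum. For every $b$, fix a minimizer $\theta(b)$, and let
$y(b)=M\theta(b)$.

We first show that $\theta_j(b)\bmod1$ lies in $U_j$ for every $j$.
Suppose that this fails for some $j$. Let $\xi=\delta_j-t\,u(v_j)$, where
$\delta_j$ is the $j$-th unit vector. Then $\xi_j=1-tx_j$ and
$M\xi=(1-t)v_j$. Using \eqref{eq:u} and $\lambda(1-t)=t$, we get
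\[
\sum_e\frac{\xi_e^2}{c_e}+\lambda\|M\xi\|^2
=\frac{1-2tx_j+t^2x_j+t(1-t)x_j}{c_j}=\frac{1-tx_j}{c_j}.
\]
By \eqref{eq:psi}, the second derivative of $E_b$ at $\theta(b)$ in the
direction $\xi$ is at most
\[
\frac{1-tx_j}{c_j}-\frac{(1-tx_j)^2}{(1-\alpha_j)c_j}.
\]
This is negative since $tx_j<\alpha_j<1$, which contradicts minimality.
Hence every $y(b)$ belongs to the preimage $\tilde S\subseteq\bR^n$ of the
open set $S=\sum_eU_ev_e\subseteq\bT^n$.

Next we show that the map $b\mapsto y(b)$ does not contract much. Write
$\theta=\theta(b)$ and $y=y(b)$. The first derivative of $E_b$ at $\theta$
in the direction $u(h)$ vanishes, so
\begin{equation}\label{eq:first}
\sum_e\psi_e'(\theta_e)u_e(h)=\lambda\langle b-y,h\rangle
\qquad\text{for all }h\in\bR^n.
\end{equation}
In particular $\|y(b)-b\|\le C$ for a constant $C$ independent of $b$.

Take another point $b'$, with $\theta'=\theta(b')$ and $y'=y(b')$. From
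\eqref{eq:u}, \eqref{eq:psi} and \eqref{eq:first} we obtain, for every
$h$,
\[
E_{b'}(\theta')\le E_{b'}(\theta+u(h))
\le E_{b'}(\theta)+\lambda\langle b-b',h\rangle
+\frac{1+\lambda}2\|h\|^2 .
\]
Since $t=\lambda/(1+\lambda)$, the choice $h=-t(b-b')$ gives
\[
E_{b'}(\theta)-E_{b'}(\theta')\ge\frac{\lambda t}2\|b-b'\|^2 .
\]
Add to this the same inequality with $b$ and $b'$ exchanged. The terms
$\psi_e$ cancel, and we are left with
$\lambda\langle y-y',b-b'\rangle\ge\lambda t\|b-b'\|^2$. Therefore
\[
\|y(b)-y(b')\|\ge t\,\|b-b'\| .
\]

Let $N_R$ be the ball of radius $R$ about the origin for $\|\cdot\|$. We
have shown that $N_R$ is the image of a subset of $\tilde S\cap N_{R+C}$
under a $(1/t)$-Lipschitz map. Thus
\[
\vol(\tilde S\cap N_{R+C})\ge t^n\vol(N_R).
\]
As $\tilde S$ is periodic, dividing by $\vol(N_R)$ and letting
$R\to\infty$ gives $\mu(S)\ge t^n$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:kneser}.}
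Let $S=\sum_eA_ev_e$, and take $x$ as in \eqref{eq:dominate}.

Assume first that $\Gamma=\bT^r$. Fix $0<t'<t$ and $\varepsilon>0$, and
let $U_e$ be the open $\varepsilon$-neighbourhood of $A_e$. Then
$\mu(U_e)>t'x_e$ for every $e$. Let $S_\varepsilon$ be the compact set
$\sum_e\overline{U_e}\,v_e$.

Consider the homomorphisms $\gamma_k:\bT\to\bT^r$ defined by
$\gamma_k(\theta)=(\theta,k\theta,\ldots,k^{r-1}\theta)$. Each non-trivial
character of $\bT^r$ pulls back to a non-trivial character of $\bT$ once
$k$ is large. So the image of Haar measure under $\gamma_k$ converges
weakly to Haar measure, and the same holds for the induced map
$\gamma_k^{(n)}:\bT^n\to\Gamma^n$. Since $U_e$ is open, we have
$\mu(\gamma_k^{-1}(U_e))>t'x_e$ for all large $k$.

The preimage of $S_\varepsilon$ under $\gamma_k^{(n)}$ contains
$\sum_e\gamma_k^{-1}(U_e)\,v_e$. By Lemma~\ref{lem:circle}, it has measure
at least $(t')^n$ for all large $k$. Since $S_\varepsilon$ is closed, weak
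convergence gives $\mu(S_\varepsilon)\ge(t')^n$. The sets $S_\varepsilon$
decrease to $S$ as $\varepsilon\to0$, and $t'<t$ was arbitrary. Hence
$\mu(S)\ge t^n$.

Now let $\Gamma$ be any compact connected abelian group, and let $O$ be an
open set containing $S$. The dual group of $\Gamma$ is torsion-free, so
every neighbourhood of $0$ contains a closed subgroup $H$ such that
$\Gamma/H$ is a torus. By compactness, we can choose $H$ with
$S+H^n\subseteq O$. The images of the sets $A_e$ in $\Gamma/H$ still
satisfy \eqref{eq:kneser}, so $\mu(O)\ge\mu(S+H^n)\ge t^n$. Outer
regularity of $\mu$ yields $\mu(S)\ge t^n$.

Finally, if $t=1$, then $S$ is a closed set of full measure, and so
$S=\Gamma^n$.\hfill$\Box$

\end{document}
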